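# Exact stochastic field equations for Bose-Einstein condensate interferometry with zero range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic field equations are derived for an interferometer based on an elongated Bose-Einstein condensate, with any finite number of transverse modes and no cut-off along the condensate. The full zero range Hamiltonian is used, and the initial state may be any pure or mixed two-mode state of $N$ bosons. Stochastic averages give the quantum correlation functions of every order exactly, at every finite time. At fixed mean field coupling, the sampling variance for each normalised correlation function is proved to be bounded independently of $N$.

The derivation has two stages. A unitary flow first replaces the zero range interaction by a convergent series of bounded many-body interactions. Both the flow and the subsequent evolution are then represented by normalised fields that obey a generalised Gross-Pitaevskii equation interrupted by random jumps. For a single mode condensate the weights have a deterministic bound. In a two or three dimensional box, no exact representation by Hartree states can have such a bound uniformly in $N$ and in the cut-off.

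## 1. Introduction

Interference between Bose-Einstein condensates (BEC) [1] is used for precision measurement and for studying the loss of coherence in many-body systems. In atom chip interferometers an elongated condensate is split by a transverse double well [2]. Collisions then populate modes along its length and degrade the fringes [3]. A theory of this decoherence must allow for two macroscopically occupied modes together with a continuum of others.

Several levels of approximation are available. Variational two-mode theories [4] allow for fragmentation but omit the remaining modes. Bogoliubov theory includes these modes perturbatively, and for bounded potentials it has been rigorously extended to every order in $1/N$ [5]. The mean field limit has also been proved for fragmented states [6] and for the one dimensional zero range gas [7]. Phase space methods [8] replace the field operators by stochastic fields.

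The starting point here is Dalton's theory [9], which uses a Wigner representation for two condensate modes and a positive P representation for the rest (see also [10]). Its main result is a set of Ito field equations whose averages give the correlation functions. Four steps limit that result:

- Terms cubic and quartic in the non-condensate field are discarded.
- Third and fourth order functional derivatives are discarded.
- Phase space boundary terms are assumed to vanish.
- A momentum cut-off is imposed.

No bound on the resulting error or on the sampling variance is given.

Untruncated stochastic methods also depend on the cut-off. Deuar and Drummond [11, Eq. (50)] estimate that the useful time of a positive P simulation decreases as the cube root of the lattice cell volume. Stochastic gauges, including recent learned gauges [12], are likewise formulated on a lattice.

The closest earlier result is the exact stochastic Hartree method of Carusotto, Castin and Dalibard [13], [14]. For a pair potential $v$, the second moment of their estimator grows by at most $\exp(2Nv(0)t/\hbar)$. The quantity $v(0)$ occurs in the exact growth rate, and their noise already minimises that rate within their class of equations [13, Eqs. (67)–(74)]. For a zero range interaction $v(0)$ diverges with the cut-off, so the method has no continuum limit with finite variance.

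This paper removes the first three limitations of [9], and removes the cut-off along the condensate. For every two-mode initial state, the normalised correlation function of order $p$ at time $T$ has an unbiased estimator with variance at most
$$
Cp^3\exp(CgKT).
$$
Here $C$ is an absolute constant, $g$ is the mean field coupling, and $K$ is a momentum fixed by $g$, the trap and $T$. In comparison with [13], $K$ replaces the longitudinal cut-off, and independence of $N$ extends from Hartree states to all two-mode states.

Several ingredients are borrowed. The use of two independent Hartree states, with noise orthogonal to each, comes from [13]. Jump processes for pairs of product states appear in [15], and higher order noises for many-body forces in [16]. The transformation is a dressing in the sense of Nelson [17], constructed by a flow equation [18] with time averaged generators, as in [19]. Its commutator expansion follows the mean field expansions of [20], where dispersion is also used to control a singular potential. Treating the second order term separately is an idea from rough path theory [21]. The new points are estimates for the zero range interaction in the norm that controls sampling, and an $N$-independent sampling of two-mode states.

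Section 2 sets out the Hamiltonian, and Section 3 puts it in a bounded form. Section 4 derives the stochastic equations and proves the main result. Section 5 treats two and three dimensions, and Section 6 is a summary. The longer calculations are in Appendices A–C.

## 2. Hamiltonian and field operators

This section specifies the system and the quantities to be calculated, and introduces the norm used to measure interactions. Units are such that $\hbar=m=1$, and $N\ge2$. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

### 2.1 Full Hamiltonian

Let $x\in\mathbb R$ be the coordinate along the condensate and $\mathbf y$ the transverse coordinate. Expand the field operator in $M$ bounded orthonormal transverse modes,
$$
\hat\Psi(x,\mathbf y)=\sum_{a=1}^M\hat\Psi_a(x)u_a(\mathbf y).
$$
The single particle space is $\mathfrak h=L^2(\mathbb R;\mathbb C^M)$. As in [9], the interaction is $(g_N/2N)\int\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\,dx\,d\mathbf y$. The coupling $g_N$ may have either sign. On $N$-boson states the Hamiltonian is
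$$
\hat H(t)=\hat H_0+\sum_iV(x_i,t)+\hat W, \tag{1}
$$
$$
\hat H_0=\sum_i\Big(-\tfrac12\partial_i^2+\tfrac12\omega^2x_i^2\Big),\qquad
\hat W=\frac1N\sum_{i\ne j}\Gamma_{ij}\,\delta(x_i-x_j).
$$
Here $\omega\ge0$. The Hermitian matrix $V(x,t)$ contains the transverse energies, the double well and any further bounded potential. It is assumed piecewise continuous in $t$ in the supremum norm, with $\|V\|=\sup_{x,\,t\le T}\|V(x,t)\|<\infty$. The sum $\hat H_0+\hat W$ is defined by its quadratic form (Appendix A.3).

The interaction matrix is
$$
\Gamma=\frac{g_N}2\int e_{\mathbf y}\otimes e_{\mathbf y}\,d\mathbf y,\qquad (e_{\mathbf y})_{ab}=u_a^*(\mathbf y)u_b(\mathbf y).
$$
Since $e_{\mathbf y}$ has rank at most one, $\Gamma$ is unchanged when multiplied by the exchange of the two transverse labels. Define
$$
g=\frac{|g_N|}2\sup_{\mathbf y}\sum_a|u_a(\mathbf y)|^2,\qquad K=g+\|V\|^{1/2}+\omega^{1/2}+T^{-1/2}. \tag{2}
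$$
Both are inverse lengths, and $gKT$ is dimensionless.

### 2.2 Two-Mode States and Correlation Functions

A *Hartree state* is a vector $\phi^{\otimes N}$ with $\|\phi\|=1$. A *two-mode state* is any $N$-boson density operator for which all bosons lie in the span of two orthonormal modes $\phi_1,\phi_2\in\mathfrak h$. Binomial, fragmented Fock, spin squeezed and NOON states are examples. No smoothness of the modes is needed, and the restriction to two modes applies only at $t=0$.

The correlation function of order $p$ is $N!/(N-p)!$ times the kernel of the reduced density operator
$$
\rho^{(p)}(T)=\mathrm{Tr}_{p+1,\dots,N}\,\rho(T).
$$

### 2.3 Many-Body Interactions

For $\xi\in\mathfrak h^{\otimes k}$ the *projective norm* is
$$
\|\xi\|_\pi=\inf\Big\{\sum_n|b_n|:\ \xi=\sum_nb_n\,f_{n1}\otimes\dots\otimes f_{nk},\ \|f_{ni}\|=1\Big\}.
$$
For an operator $A$, let $\|A\|_\pi$ be the supremum of $\|A\xi\|_\pi$ over unit product vectors $\xi$. This norm is submultiplicative and does not increase when spectator particles are added. It is invariant under permutations and single particle unitaries.

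For bounded Hermitian $A$ it dominates the ordinary operator norm. Indeed, for a unit vector $\xi$ of finite projective norm,
$$
\|A\xi\|^{2^n}\le\|A^{2^n}\xi\|\le\|A\|_\pi^{2^n}\|\xi\|_\pi ,
$$
and one takes roots and lets $n\to\infty$.

Since $\int e_{\mathbf y}\,d\mathbf y=1$ and $e_{\mathbf y}^2=\sum_a|u_a(\mathbf y)|^2e_{\mathbf y}$, the Cauchy-Schwarz inequality gives, on $\mathfrak h\otimes\mathfrak h$,
$$
\|\Gamma\|_\pi\le g. \tag{3}
$$

An *interaction* is a family $A=(A_k)_{k\le N}$ of bounded Hermitian $k$-body operators. Its $N$-boson operator and its two norms are
$$
\hat A=\sum_kN^{1-k}\sum_{i_1,\dots,i_k\ \mathrm{distinct}}A_k^{i_1\dots i_k},\qquad
|A|=\sum_k\|A_k\|_\pi,\qquad [\![A]\!]=\sum_k22^k\|A_k\|_\pi . \tag{4}
$$
The operator $i[\hat Z,\hat A]$ is again of this form, and its interaction is written $i[Z,A]$. Appendix A.1 shows that if $Z$ involves at most three bodies and $A$ at most $l$, then $i[Z,A]$ involves at most $l+2$, and
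$$
|i[Z,A]|\le16\,l\,|Z|\,|A|. \tag{5}
$$

## 3. Modified form for the Hamiltonian

The zero range interaction has infinite projective norm. This section replaces it by a unitarily equivalent interaction of finite norm. Choose the unit of length so that $K$ equals a small absolute constant, fixed in Section 3.3. Then $g$ is small, $\|V\|\le1$, $\omega\le1$ and $T\ge1$.

### 3.1 Time Averaged Interaction

Write $\tau_s(A)=e^{isH_0}Ae^{-isH_0}$, with $H_0$ acting on the relevant particles. Fix a smooth $\chi\ge0$ supported in $(-1,1)$ with unit integral. With $W=\Gamma\,\delta(x_1-x_2)$ and $0<\lambda\le1$, define
$$
W_\lambda=\int\chi(s)\,\tau_{\lambda s}(W)\,ds,\qquad X_\lambda=\int s\chi(s)\,\tau_{\lambda s}(W)\,ds, \tag{6}
$$
$$
B_\lambda=i[X_\lambda,W_\lambda],\qquad \bar B_\lambda=\int\chi(s)\,\tau_{\lambda^{3/4}s}(B_\lambda)\,ds. \tag{7}
$$

**Lemma 1.** *There is an absolute constant $\gamma>0$ such that*
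$$
|W_\lambda|+|X_\lambda|\le Cg\lambda^{-1/2},\qquad |\bar B_\lambda|\le Cg^2\lambda^{-1+\gamma}. \tag{8}
$$
*For $\lambda>0$, $\tau_s(W_\lambda)$ and $\tau_s(X_\lambda)$ are smooth in $(s,\lambda)$ in the projective norm.*

The proof is in Appendix B. The first bound alone gives $|B_\lambda|\le Cg^2/\lambda$, which just fails to be integrable at $\lambda=0$. The second bound removes this logarithmic divergence.

### 3.2 Flow Equation

Set
$$
Y_\lambda=-\int\chi(s)\int_0^{\lambda^{3/4}s}\tau_u(B_\lambda)\,du\,ds,\qquad Z_\lambda=X_\lambda+Y_\lambda .
$$
The definitions give
$$
i[H_0,X_\lambda]=\partial_\lambda W_\lambda,\qquad i[H_0,Y_\lambda]=B_\lambda-\bar B_\lambda,\qquad |Y_\lambda|\le Cg^2\lambda^{-1/4}.
$$
Hence $\hat H_\lambda=\hat H_0+\hat W_\lambda$, for $\lambda>0$, satisfies
$$
\partial_\lambda\hat H_\lambda+i[\hat Z_\lambda,\hat H_\lambda]=\hat E_\lambda,\qquad E_\lambda=\bar B_\lambda+i[Y_\lambda,W_\lambda]. \tag{9}
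$$
The interactions $Z_\lambda$ and $E_\lambda$ involve at most three and four bodies respectively. By (5) and (8),
$$
z=\int_0^1|Z_\lambda|\,d\lambda\le Cg,\qquad
\int_0^1|E_\lambda|\,d\lambda\le Cg^2\int_0^1(\lambda^{-1+\gamma}+\lambda^{-3/4})\,d\lambda\le Cg^2. \tag{10}
$$

Let $S_\lambda$ be the unitary solution of $\partial_\lambda S_\lambda=iS_\lambda\hat Z_\lambda$ with $S_1=1$. For each $N$, (10) shows that it has a norm limit $S$ as $\lambda\to0$. This limit is the propagator for the Hamiltonian $\hat Z_\lambda$ as $\lambda$ runs from $0$ to $1$.

By (9), $\partial_\lambda(S_\lambda\hat H_\lambda S_\lambda^\dagger)=S_\lambda\hat E_\lambda S_\lambda^\dagger$. Integration gives
$$
S(\hat H_0+\hat W)S^\dagger=\hat H_0+\hat W_1-\int_0^1S_\lambda\hat E_\lambda S_\lambda^\dagger\,d\lambda . \tag{11}
$$
The operator domains and the limit $\lambda\to0$ are dealt with in Appendix A.3.

### 3.3 Dressed Hamiltonian

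For an interaction $A$ with at most four bodies,
$$
S_\lambda\hat AS_\lambda^\dagger=\sum_{n\ge0}(-i)^n\int_{\lambda<\lambda_1<\dots<\lambda_n<1}[\hat Z_{\lambda_n},\dots[\hat Z_{\lambda_1},\hat A]\dots]\,d^n\lambda .
$$
The $n$th term involves at most $4+2n$ bodies. By (5), its norm $|\cdot|$ is at most
$$
\frac{z^n}{n!}\prod_{i=0}^{n-1}16(4+2i)\,|A|=(n+1)(32z)^n|A|.
$$
Now fix the value of $K$ so small that $32\cdot22^2z\le\frac12$. The series then converges in the weighted norm, and
$$
[\![S_\lambda AS_\lambda^\dagger]\!]\le C|A|,\qquad [\![S_\lambda AS_\lambda^\dagger-A]\!]\le Cz|A|.
$$
Apply the first bound to $E_\lambda$ and the second to $V(t)$. Equation (11) becomes
$$
S\hat H(t)S^\dagger=\hat H_0+\hat V(t)+\hat R(t),\qquad [\![R(t)]\!]\le Cg. \tag{12}
$$
The original evolution consists of $S$, then evolution under (12), then $S^\dagger$. This proves the following result.

**Proposition 1.** *The propagator of (1) over $[0,T]$ equals the propagator over $[-1,T+1]$ of $\sum_ih_i(t)+\hat A(t)$, where $h$ and $A$ are as follows.*

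| Interval | $h(t)$ | $A(t)$ |
|---|---|---|
| $-1<t<0$ | $0$ | $Z_{1+t}$ |
| $0\le t\le T$ | $-\frac12\partial^2+\frac12\omega^2x^2+V(x,t)$ | $R(t)$ |
| $T<t<T+1$ | $0$ | $-Z_{T+1-t}$ |

*Uniformly in $N$ and $M$,*
$$
\alpha=\int[\![A(t)]\!]\,dt\le CgKT. \tag{13}
$$

## 4. Stochastic field equations

This section constructs exact stochastic equations for any Hamiltonian $\sum_ih_i(t)+\hat A(t)$ with piecewise continuous $A$ and finite $\alpha$. The initial sampling is then specified for two-mode and single mode condensates, and the variance is estimated.

### 4.1 General Results

Fix a time and a unit vector $\phi$, and put $Q=1-|\phi\rangle\langle\phi|$. For $I\subset\{1,\dots,k\}$, form $\xi_{k,I}$ from $A_k\phi^{\otimes k}$ by applying $Q$ in the slots $I$ and $\langle\phi|$ in the other slots. Define
$$
\xi_j=\sum_k\frac{N!}{N^k(N-k)!}\sum_{|I|=j}\xi_{k,I}\ \in\mathfrak h^{\otimes j}.
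$$
Let Sym denote the projector onto symmetric tensors. Inserting $1=Q+|\phi\rangle\langle\phi|$ in every slot gives
$$
\hat A\phi^{\otimes N}=N\sum_{j=0}^N\mathrm{Sym}\big(\xi_j\otimes\phi^{\otimes(N-j)}\big). \tag{14}
$$
Since $\|\xi_{k,I}\|_\pi\le\|A_k\|_\pi$ and $1+e^3<22$,
$$
\sum_je^{3j}\|\xi_j\|_\pi\le[\![A]\!]. \tag{15}
$$

**Deterministic term.** The terms $j=0,1$ define the generalised mean field
$$
F(\phi)=\xi_0\phi+\xi_1 .
$$
The number $\langle\phi|F(\phi)\rangle$ is real, and $F(e^{i\vartheta}\phi)=e^{i\vartheta}F(\phi)$.

The contribution of $A_k$ to $F$ consists of $k$ terms of degree $2k-1$ in $\phi,\phi^*$ and $k-1$ terms of degree $2k+1$. Each has multilinear norm at most $\|A_k\|_\pi$. On the unit ball, therefore,
$$
\mathrm{Lip}\,F\le\sum_k4k^2\|A_k\|_\pi\le[\![A]\!]. \tag{16}
$$

**Noise term.** For $j\ge2$ write
$$
\xi_j=\sum_nb_n\,v_{n1}\otimes\dots\otimes v_{nj},\qquad b_n\ge0,\qquad\sum_nb_n\le2\|\xi_j\|_\pi , \tag{17}
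$$
with unit vectors $v_{ni}\perp\phi$. Appendix A.2 gives a measurable choice.

For one term of (17), take independent uniformly distributed unit complex numbers $\zeta_1,\dots,\zeta_j$, and set
$$
\phi_\zeta=\phi+\frac1{\sqrt{jN}}\sum_{i=1}^j\zeta_iv_{ni},\qquad
\psi_\zeta=(-i\zeta_1^*\cdots\zeta_j^*)^{1/N}\frac{\phi_\zeta}{\|\phi_\zeta\|}, \tag{18}
$$
using the principal root. Averaging over the phases extracts the coefficient of $\zeta_1\cdots\zeta_j$ in $\phi_\zeta^{\otimes N}$. Hence
$$
-iN\,\mathrm{Sym}\big(v_{n1}\otimes\dots\otimes v_{nj}\otimes\phi^{\otimes(N-j)}\big)=\int\kappa_\zeta\,\psi_\zeta^{\otimes N}\,d\zeta, \tag{19}
$$
$$
\kappa_\zeta=N(jN)^{j/2}\frac{(N-j)!}{N!}\|\phi_\zeta\|^N .
$$
Orthogonality gives $\|\phi_\zeta\|^2\le1+j/N$. Also $N!/(N-j)!\ge(N/e)^j$. For $2\le j\le N$ it follows that
$$
\kappa_\zeta\le N(j/N)^{j/2}e^{3j/2}\le je^{3j/2}\le e^{2j}.
$$

**The equations.** The stochastic field $\tilde\psi$ and its positive weight $w$ evolve by
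$$
\begin{aligned}
&i\,\partial_t\tilde\psi=h(t)\tilde\psi+F_t(\tilde\psi)&&\text{between jumps},\\
&\tilde\psi\to\psi_\zeta&&\text{at rate }b_n\kappa_\zeta\,d\zeta\text{ for each }j\ge2\text{ and each }n,\\
&\partial_tw=\nu w,&&w=1\text{ initially}.
\end{aligned} \tag{20}
$$
All quantities are evaluated at $\phi=\tilde\psi$. The total rate is $\nu=\sum_j\nu_j$, where $\nu_j$ is the rate of jumps of order $j$. By (15) and (17),
$$
\sum_{j\ge2}e^j\nu_j\le2[\![A]\!],\qquad \nu\le[\![A]\!]. \tag{21}
$$
Let $J$ be the sum of the orders of all the jumps that occur.

**Proposition 2.** *For every initial unit vector $\phi$, the process (20) exists on the whole interval and $\|\tilde\psi\|=1$. If $U$ is the $N$-boson propagator, then*
$$
U\phi^{\otimes N}=\mathbb E\big[w\,\tilde\psi^{\otimes N}\big],\qquad 1\le w\le e^\alpha,\qquad \mathbb E\,e^J\le e^{2\alpha}. \tag{22}
$$
*The mean number of jumps is at most $\alpha$.*

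*Proof.* Pass to the interaction picture of $h(t)$, which changes none of the norms. The deterministic equation preserves $\|\tilde\psi\|$ and has an integrable Lipschitz constant, so it has a unique global solution. By (21), the jumps can be obtained by thinning a Poisson process of intensity $[\![A(t)]\!]$. This gives existence and the bounds on $w$ and on the number of jumps.

Apply the generator of (20) to $w\tilde\psi^{\otimes N}$. The loss term $-\nu w\tilde\psi^{\otimes N}$ from the jumps cancels the derivative of the weight. The drift supplies the terms $j=0,1$ of (14), and by (19) the gain terms supply all the others. The result is $-i\hat A\,w\tilde\psi^{\otimes N}$.

Both $w$ and $\int\|\hat A\|\,dt$ are bounded, so the mean of $w\tilde\psi^{\otimes N}$ satisfies the integral Schrödinger equation. Uniqueness proves the first formula. Finally, the generator multiplies $e^J$ by $\sum_j(e^j-1)\nu_j\le2[\![A]\!]$, which proves the last. ∎

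### 4.2 Two-Mode Condensate

Measure the distance between unit fields, ignoring their phases, by
$$
\Delta(\phi,\phi')=\min_\vartheta\|\phi-e^{i\vartheta}\phi'\|,\qquad |\langle\phi'|\phi\rangle|=1-\Delta^2/2 .
$$
Let $d\phi$ be the uniform probability measure on the unit sphere in the span of $\phi_1,\phi_2$. By Schur's lemma, $(N+1)\int|\phi^{\otimes N}\rangle\langle\phi^{\otimes N}|\,d\phi$ is the identity on two-mode vectors. Therefore
$$
\rho(0)=(N+1)^2\iint f(\phi,\phi')\,|\phi^{\otimes N}\rangle\langle\phi'^{\otimes N}|\,d\phi\,d\phi',\qquad
f=\langle\phi^{\otimes N}|\rho(0)|\phi'^{\otimes N}\rangle . \tag{23}
$$
This is the two-mode form of the expansion in [13, Eq. (16)]. Here it is sampled with a preference for nearby pairs. Draw $(\phi,\phi')$ from the probability density
$$
\frac{(N+1)^2}{\mathcal Z}\,\frac{|f(\phi,\phi')|}{(1+\sqrt N\Delta_0)^3},\qquad\Delta_0=\Delta(\phi,\phi'). \tag{24}
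$$

The normalisation $\mathcal Z$ is bounded. Positivity of $\rho(0)$ gives $2|f(\phi,\phi')|\le f(\phi,\phi)+f(\phi',\phi')$, and $(N+1)\int f(\phi,\phi)\,d\phi=1$. For fixed $\phi$, the variable $u=1-|\langle\phi'|\phi\rangle|^2$ is uniform on $[0,1]$, and $u\le\Delta_0^2$. Thus
$$
\mathcal Z\le(N+1)\int_0^1\frac{du}{(1+\sqrt{Nu})^3}\le\frac{N+1}N\le2. \tag{25}
$$

From the sampled pair, run two independent copies of (20). Call the final fields $\psi,\psi'$ and their weights $w,w'$. The total weight is
$$
\Omega=\mathcal Z\,(1+\sqrt N\Delta_0)^3\,\frac f{|f|}\,ww'. \tag{26}
$$

### 4.3 Single Mode Condensate

For the initial state $\phi^{\otimes N}$, start both fields at $\phi$ and set $\Omega=ww'$. For a probabilistic mixture of Hartree states, first draw $\phi$ from the mixture. The mixture may involve infinitely many modes.

### 4.4 Stochastic Averages and Sampling Error

**Theorem 1.** *Let $N\ge2$ and $T>0$, and let a two-mode state evolve under the full Hamiltonian (1). Use the equations (20) with the coefficients of Proposition 1 and the sampling (24), (26). For $1\le p\le N$ define*
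$$
\Xi_p=\Omega\,\langle\psi'|\psi\rangle^{N-p}\,\big(|\psi\rangle\langle\psi'|\big)^{\otimes p}.
$$
*Then, with $\|\cdot\|_1$ the trace norm,*
$$
\rho^{(p)}(T)=\mathbb E\,\Xi_p,\qquad \mathbb E\,\|\Xi_p\|_1^2\le Cp^3e^{CgKT}. \tag{27}
$$
*The mean number of jumps is at most $CgKT$. For the states and sampling of Section 4.3 the same identity holds, and $\|\Xi_p\|_1\le\Omega\le e^{CgKT}$ for every $p$ and every realisation.*

*Proof.* Conditional independence of the two fields, together with (22) and (23), gives $\rho(T)=\mathbb E\,\Xi_N$. Partial traces give the identity for all $p$. The last two assertions follow from Proposition 2 and (13).

For the variance, the point is that initially distant fields can only become close after many jumps. By (18), a jump of order $j$ changes $\Delta$ by at most $\sqrt{j/N}\le j/\sqrt N$. Between jumps, apply (16) backwards in time, using the phase covariance of $F$. With $\Delta_1=\Delta(\psi,\psi')$, induction over the jumps gives
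$$
\sqrt N\Delta_0\le e^\alpha\big(\sqrt N\Delta_1+J+J'\big).
$$
By (22), (25) and (26),
$$
\|\Xi_p\|_1\le2e^{5\alpha}(1+J+J')^3\,(1+\sqrt N\Delta_1)^3\,e^{-(N-p)\Delta_1^2/2}.
$$
Put $y=\sqrt{N-p}\,\Delta_1$. Since $\Delta_1^2\le2$, one has $\sqrt N\Delta_1\le y+\sqrt{2p}$. The product of the last two factors is therefore at most $Cp^{3/2}$. Also
$$
\mathbb E(1+J+J')^6\le C\,\mathbb E\,e^{J+J'}\le Ce^{4\alpha}.
$$
Hence $\mathbb E\|\Xi_p\|_1^2\le Cp^3e^{14\alpha}$, and (13) completes the proof. ∎

An average over $n$ independent realisations thus estimates any $p$-body observable of unit norm with mean square error at most $Cp^3e^{CgKT}/n$.

Some growth with $p$ is unavoidable. The Fock state with $N/2$ bosons in each mode has squared overlap at most $2^{-N}\binom N{N/2}$ with any Hartree state. Every representation of it in the form $\mathbb E\,\Xi_N$ therefore has $\mathbb E|\Omega|\ge c\sqrt N$.

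This section also applies directly to the untruncated Hamiltonian of [9], with its cut-off in all three directions. No dressing is then needed. The calculation leading to (3) shows that (27) holds with $gKT$ replaced by $|g_N|T\sup_{\mathbf r}\sum_k|\phi_k(\mathbf r)|^2$, where the sum runs over the retained modes.

## 5. Cut-off dependence in two and three dimensions

This section shows that a cut-off independent bound on the weight is impossible in higher dimensions. The argument applies to every representation by Hartree states, however the fields are generated.

Consider the zero range Hamiltonian in a periodic box of side $2\pi$ in $d$ dimensions, with momenta $|\mathbf k|\le\Lambda$ and $\mu=g_N/(2\pi)^d>0$. Initially all bosons have zero momentum. Let $w_N(t)$ be the infimum of $\mathbb E|\Omega|$ over all representations
$$
\rho(t)=\mathbb E\big[\Omega\,|\psi^{\otimes N}\rangle\langle\psi'^{\otimes N}|\big],\qquad\|\psi\|=\|\psi'\|=1. \tag{28}
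$$
The Bogoliubov frequencies and squeezing parameters are
$$
\varepsilon_{\mathbf k}=\sqrt{\tfrac12k^2\big(\tfrac12k^2+2\mu\big)},\qquad
\sinh\varrho_{\mathbf k}(t)=\frac{\mu\,|\sin\varepsilon_{\mathbf k}t|}{\varepsilon_{\mathbf k}} .
$$

**Theorem 2.** *For every $\Lambda$ and $t$,*
$$
\liminf_{N\to\infty}w_N(t)\ge\exp\sum_{0<|\mathbf k|\le\Lambda}\varrho_{\mathbf k}(t). \tag{29}
$$
*For every $T>0$ and all sufficiently large $\Lambda$, there is a time $t\le T$ at which the right side is at least $\Lambda^{c\mu}$ if $d=2$, and at least $e^{c\mu\Lambda}$ if $d=3$.*

The proof is in Appendix C. For $d=1$ the sum in (29) is at most $C\mu\sqrt t$ for every cut-off, which has the same form as the short time exponent in Theorem 1. Theorem 2 concerns the whole density operator. It does not exclude better estimators for low order correlation functions alone.

## 6. Summary

Exact stochastic field equations have been obtained for an elongated BEC with zero range interactions in a time dependent trap. They require no Bogoliubov approximation, truncation of derivatives, assumption about boundary terms or longitudinal cut-off. The non-condensate modes need not remain weakly occupied. For every two-mode initial state, the variance of each normalised correlation function is bounded independently of $N$ at fixed $g_N$. In two and three dimensions the weights of any Hartree representation must grow with the cut-off.

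The theorem bounds the number of realisations and jumps, but not the numerical work needed to evaluate the dressed coefficients. The constants have not been optimised, and no simulations are reported. The exponent in (27) improves on that of [13] when the longitudinal cut-off there is large compared with $K$. It still grows linearly with time, so exactness at long times does not imply that sampling is cheap there.

## Appendix A - Operator Results

### A.1 Commutators

Let $Z$ be a $k$-body operator and $A$ an $l$-body operator, with $k,l\le N$. Terms in $[\hat Z,\hat A]$ with no common particle vanish.

There are $\binom kn l!/(l-n)!$ ways to identify $n\ge1$ slots of $Z$ with slots of $A$. Each gives a commutator on $k+l-n$ particles, of projective norm at most $2\|Z\|_\pi\|A\|_\pi$. In the normalisation (4) its coefficient is $N^{1-n}$, and it is absent if $k+l-n>N$. Since $l\le N$,
$$
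\sum_{n\ge1}\binom kn l^nN^{1-n}\le2^kl .
$$
Taking $k\le3$ and summing over components proves (5).

### A.2 Measurable Decomposition

Choose a countable dense set of unit vectors in $\mathfrak h$. Enumerate all finite combinations of their $j$-fold products with complex rational coefficients.

Given $\xi\ne0$, select the first combination $\xi'$ whose coefficients have absolute sum at most $\|\xi\|_\pi$ and for which $\|\xi-\xi'\|_\pi\le\frac12\|\xi\|_\pi$. One exists, as is seen by approximating $\frac34\xi$. Repeat with the remainder $\xi-\xi'$.

This yields a Borel measurable decomposition with coefficient sum at most $2\|\xi\|_\pi$. For $\xi=\xi_j$, apply $Q$ to each factor, normalise the non-zero factors and absorb the phases. The result is (17).

### A.3 Domains and the Limit of the Flow

Here $N$ is fixed. The bounded operators $O$ for which $s\mapsto\tau_s(O)$ is continuously differentiable in norm form a Banach algebra, with norm $\|O\|+\|[\hat H_0,O]\|$. They preserve the domain of $\hat H_0$. For $\lambda>0$, $\hat Z_\lambda$ is continuous in this algebra by Lemma 1. Thus $S_\lambda$ is differentiable in it, and (9) can be integrated over $[\lambda,1]$.

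Put $\mathcal H=\hat H_0+1$. The trace theorem from $H^{3/4}$ to a hyperplane, together with operator monotonicity of $x^{3/4}$, shows that $\mathcal H^{-3/8}\hat W\mathcal H^{-3/8}$ is bounded. Hence $\hat W$ is infinitesimally form bounded, and $\hat H_0+\hat W$ is self-adjoint.

The same form bound holds for all $\hat W_\lambda$. Since $\|(e^{is\hat H_0}-1)\mathcal H^{-1/8}\|\to0$ as $s\to0$,
$$
\|\mathcal H^{-1/2}(\hat W_\lambda-\hat W)\mathcal H^{-1/2}\|\to0 .
$$
Therefore $\hat H_\lambda\to\hat H_0+\hat W$ in the norm resolvent sense. Both $S_\lambda$ and $\int_\lambda^1S_u\hat E_uS_u^\dagger\,du$ converge in norm, so (11) follows.

## Appendix B - Estimates for the Zero Range Interaction

This appendix proves Lemma 1.

### B.1 Relative Coordinates and Scaling

Let $r=x_1-x_2$, let $q=-i\partial_r$ be the relative momentum, and let $\Pi$ be the reflection $r\to-r$. For an operator on the relative coordinate, define $\|O\|_*$ as the infimum of the total variation $|m_1|+|m_2|$ over representations
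$$
O=\int e^{i(kr+bq)}\,dm_1(k,b)+\int e^{i(kr+bq)}\,dm_2(k,b)\,\Pi .
$$
This norm is submultiplicative, and is invariant under dilations and free or harmonic evolution.

Each exponential is a product of single particle unitaries. Moreover, by Section 2.1, $\Gamma\Pi$ equals $\Gamma$ times the exchange of the two particles. Consequently
$$
\|\Gamma O\|_\pi\le g\|O\|_*,\qquad\|\Gamma^2O\|_\pi\le g^2\|O\|_* . \tag{B.1}
$$

The relative Hamiltonian is $h_r=q^2+\omega^2r^2/4$. For $|\omega s|\le1$, Mehler's formula gives
$$
e^{-ish_r}=L_se^{-i\sigma q^2},\qquad \sigma=\frac{\tan\omega s}\omega,\qquad
(L_sf)(r)=\frac{e^{-i\omega r^2\tan(\omega s)/4}}{\sqrt{\cos\omega s}}\,f\Big(\frac r{\cos\omega s}\Big), \tag{B.2}
$$
with $\sigma=s$ when $\omega=0$. In particular $L_s^\dagger\delta(r)L_s=\delta(r)/\cos\omega s$.

Measure lengths in units of $\lambda^{1/2}$ and times in units of $\lambda$. By (B.2), both $W_\lambda$ and $X_\lambda$ are then unitarily equivalent to operators of the form $\lambda^{-1/2}\Gamma D$, where
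$$
D=\int\tilde\chi(\sigma)\,e^{i\sigma q^2}\delta(r)\,e^{-i\sigma q^2}\,d\sigma . \tag{B.3}
$$
The weights $\tilde\chi$ are supported in $[-2,2]$, with each derivative bounded uniformly in $\lambda$ and $\omega$. In these units the trap frequency is $\omega'=\omega\lambda$, and the averaging time in (7) is $\Theta=\lambda^{-1/4}$. Note that $\omega'\Theta^2\le1$.

### B.2 First Order Terms

Put $k=q-q'$ and $P=q+q'$. The momentum kernel of $D$ is $m(kP)$, where
$$
m(E)=\frac1{2\pi}\int\tilde\chi(\sigma)e^{i\sigma E}\,d\sigma
$$
is a Schwartz function. The operator $e^{i(k_0r+bq)}$ has kernel $\delta(k-k_0)e^{ibP/2}$. Fourier transformation in $P$ therefore shows that
$$
\|O\|_*\le C_\Phi/\Lambda\quad\text{if }O\text{ has kernel }\Phi(\Lambda k,P/\Lambda), \tag{B.4}
$$
where $C_\Phi$ is bounded by a fixed Schwartz norm of $\Phi$.

Choose an even smooth function $\theta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Write $\theta_n(u)=\theta(2^{-n}u)$, and define operators $D_n$ by the kernels
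$$
d_0=\tfrac12m(kP)\theta(k)\theta(P),\qquad
d_n=\tfrac12m(kP)\,(\theta_n+\theta_{n-1})(k)\,(\theta_n-\theta_{n-1})(P)\quad(n\ge1).
$$
Right multiplication by $\Pi$ interchanges $k$ and $P$. The sum $\sum_{l\le n}D_l(1+\Pi)$ thus telescopes to the kernel $m(kP)\theta_n(k)\theta_n(P)$.

For $\Lambda=2^n$ and $n\ge1$, $d_n=\Phi_n(\Lambda k,P/\Lambda)$ with
$$
\Phi_n(u,v)=\tfrac12m(uv)\,\big[\theta(u/\Lambda^2)+\theta(2u/\Lambda^2)\big]\,\big[\theta(v)-\theta(2v)\big].
$$
On its support $\frac12\le|v|\le2$, so these functions are bounded in every Schwartz norm. By (B.4), $\|D_n\|_*\le C2^{-n}$. Hence
$$
\|D\|_*\le C,\qquad\|D-D^\Lambda\|_*\le C/\Lambda, \tag{B.5}
$$
where $D^\Lambda$ has kernel $m(kP)\theta(k/\Lambda)\theta(P/\Lambda)$.

With (B.1), this proves the first bound in (8). The constant involves only finitely many derivatives of the weight. Changes in $\lambda$ and time translations act smoothly on that weight, which proves the smoothness assertion.

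A localisation estimate is also needed. Multiplication by $r$ on either side applies $i(\partial_k\pm\partial_P)$ to the kernel. So (B.4) gives $\|rD_n\|_*+\|D_nr\|_*\le C$.

The function $(1-\theta(u))/u$ lies in $H^1$ and so has an integrable Fourier transform. With $\eta=\theta(r/\ell)$ and $\ell\ge1$, it follows that
$$
\|(1-\eta)D_n\|_*+\|D_n(1-\eta)\|_*\le C\min(2^{-n},\ell^{-1}).
$$
Since $\eta$ commutes with $\Pi$, summation over $n$ gives
$$
\|(1-\eta)D\|_*+\|D(1-\eta)\|_*\le C\ell^{-1/2}. \tag{B.6}
$$

### B.3 Second Order Terms - Three Bodies

The three-body part of $B_\lambda$ is $\lambda^{-1}$ times a sum of a fixed number of terms of the form
$$
O=(\Gamma D)^{12}(\Gamma D')^{23},
$$
with $D,D'$ as in (B.3). Multiplication by $\eta$ has bounded projective norm, being an integral of operators $e^{ikr}$. By (B.6), inserting $\eta^{12}\eta^{23}$ between the two factors changes $O$ by at most $Cg^2\ell^{-1/2}$.

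Divide the line into intervals of length $\ell$, with indicator functions $1_a$. For unit vectors $f,u,v$,
$$
\|\eta^{12}\eta^{23}(f\otimes u\otimes v)\|_\pi
\le C\sum_{|a-b|\le2,\ |b-b'|\le2}\|1_af\|\,\|1_bu\|\,\|1_{b'}v\|
\le C\ell^{1/2}\|f\|_\infty .
$$
The last step is the Cauchy-Schwarz inequality in $b,b'$. Expanding $(\Gamma D')(f_2\otimes f_3)$ in product vectors now gives, for unit $f_i$,
$$
\|O(f_1\otimes f_2\otimes f_3)\|_\pi\le Cg^2\big(\ell^{-1/2}+\ell^{1/2}\|f_1\|_\infty\big). \tag{B.7}
$$

The one dimensional Strichartz inequality [22] states that
$$
\int\|e^{is\partial^2/2}f\|_\infty^4\,ds\le C\|f\|^4 .
$$
By Minkowski's inequality it holds with the same constant for $\mathbb C^M$-valued functions. By the single particle version of (B.2), it also holds for harmonic evolution on $|s|\le\Theta$.

Apply (B.7) to the evolved vectors $f_i(\Theta s)$ and use Hölder's inequality. Choosing $\ell=\Theta^{1/4}$,
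$$
\Big\|\int\chi(s)\,\tau_{\Theta s}(O)\,ds\Big\|_\pi
\le Cg^2\big(\ell^{-1/2}+\ell^{1/2}\Theta^{-1/4}\big)\le Cg^2\Theta^{-1/8}. \tag{B.8}
$$

### B.4 Second Order Terms - Two Bodies

The remaining terms of $B_\lambda$ have the form $(N\lambda)^{-1}\Gamma^2DD'$. By (B.5), $DD'$ differs from $b=D^\Lambda D'^\Lambda$ by at most $C/\Lambda$ in the norm $\|\cdot\|_*$.

The kernel of $b$ is supported in $|q|,|q'|\le2\Lambda$, and its derivatives of order $n$ are bounded by $C_n\Lambda^{n+1}$. The finitely many Schwartz norms used below are therefore at most $C\Lambda^{n_0}$, for some absolute $n_0$.

For $|s|\le\Theta$, the dilation in $L_s$ differs from unity by $O(\Theta^{-2})$, and the coefficient in its quadratic phase is $O(\Theta^{-2})$. This uses $\omega'\Theta^2\le1$. Differentiating the kernel in these two parameters and applying (B.4) gives
$$
\|L_s^\dagger bL_s-b\|_*\le C\Lambda^{n_0}\Theta^{-2}.
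$$
Up to this error, (B.2) replaces the harmonic average of $b$ by a free average over a time $\Theta$, with a uniformly smooth weight.

Fourier transformation of the kernel gives
$$
b=\iint\check b(a,a')\,e^{iaq}\,\delta(r)\,e^{ia'q}\,da\,da',\qquad\|\check b\|_{L^1}\le C\Lambda^{n_0}.
$$
The translations commute with free evolution. By scaling and (B.5), the free average of $\delta(r)$ over a time $\Theta$ has norm at most $C\Theta^{-1/2}$. Hence
$$
\Big\|\int\chi(s)\,\tau_{\Theta s}(DD')\,ds\Big\|_*\le C\big(\Lambda^{-1}+\Lambda^{n_0}\Theta^{-1/2}\big).
$$
Choose a dyadic $\Lambda$ comparable with $\Theta^{1/(2n_0+2)}$. The right side is then at most $C\Theta^{-1/(2n_0+2)}$. Together with (B.1), (B.8) and $\Theta=\lambda^{-1/4}$, this proves the second bound in (8). ∎

## Appendix C - Lower Bound on the Weights

### C.1 Bogoliubov Limit

Fix $\Lambda$. Label $N$-boson states by the occupations of the modes $\mathbf k\ne0$, which embeds them in the Fock space of these modes. On every vector with finitely many excitations, $\hat H-\mu(N-1)/2$ converges as $N\to\infty$ to
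$$
\hat H_B=\sum_{\mathbf k\ne0}\Big[\big(\tfrac12k^2+\mu\big)\hat a_{\mathbf k}^\dagger\hat a_{\mathbf k}
+\tfrac\mu2\big(\hat a_{\mathbf k}^\dagger\hat a_{-\mathbf k}^\dagger+\hat a_{\mathbf k}\hat a_{-\mathbf k}\big)\Big].
$$
These vectors are analytic for the quadratic operator $\hat H_B$ and form a core. Convergence on a core implies strong convergence of the unitary groups [23, Theorems VIII.25 and VIII.21]. Up to a phase, the evolved state therefore converges in norm to
$$
|\Phi_B\rangle=\prod_{\{\mathbf k,-\mathbf k\}}\frac{\exp\big(e^{i\vartheta_{\mathbf k}}\tanh\varrho_{\mathbf k}\;\hat a_{\mathbf k}^\dagger\hat a_{-\mathbf k}^\dagger\big)}{\cosh\varrho_{\mathbf k}}\,|0\rangle ,
$$
for suitable phases $\vartheta_{\mathbf k}$.

### C.2 Test Vector

The following test is adapted from the known calculation of the robustness of non-classicality of a squeezed state [24]. For $0<s<1$ set
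$$
|\Upsilon\rangle=\prod_{\{\mathbf k,-\mathbf k\}}\exp\big(se^{i\vartheta_{\mathbf k}}\hat a_{\mathbf k}^\dagger\hat a_{-\mathbf k}^\dagger\big)|0\rangle .
$$
This vector has finite norm. Its overlap with a coherent state $|\beta\rangle$ has modulus at most $e^{-(1-s)|\beta|^2/2}\le1$, whereas
$$
\langle\Upsilon|\Phi_B\rangle=\prod_{\{\mathbf k,-\mathbf k\}}(\cosh\varrho_{\mathbf k}-s\sinh\varrho_{\mathbf k})^{-1}.
$$
Truncate $\Upsilon$ to a vector $\Upsilon'$ with finitely many excitations and $\|\Upsilon-\Upsilon'\|\le\epsilon<1$.

Up to a phase, any unit field has components $\big(\sqrt{1-|\beta|^2/N},\ \beta/\sqrt N\big)$. The $j$-excitation component of its Hartree state is parallel to that of $|\beta\rangle$. Their squared lengths are the binomial and Poisson probabilities of $j$, both with mean $|\beta|^2$. For fixed $j$ the difference tends to zero uniformly in $|\beta|^2\le N$. Hence
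$$
\limsup_{N\to\infty}\,\sup_\psi|\langle\Upsilon'|\psi^{\otimes N}\rangle|\le1+\epsilon .
$$
Taking the expectation of (28) in $\Upsilon'$ gives
$$
\liminf_{N\to\infty}w_N(t)\ge\frac{(\langle\Upsilon|\Phi_B\rangle-\epsilon)^2}{(1+\epsilon)^2}.
$$
Let $\epsilon\to0$ and then $s\to1$. This proves (29).

Finally, for $|\mathbf k|$ above a threshold depending on $\mu$ and $T$, one has $\max(\mu,1/T)\le\varepsilon_{\mathbf k}\le k^2$. The average of $\varrho_{\mathbf k}(t)$ over $[0,T]$ is then at least $c\mu/k^2$. For large $\Lambda$, the sum of these averages is at least $c\mu\log\Lambda$ when $d=2$ and $c\mu\Lambda$ when $d=3$. At some $t\le T$ the sum in (29) is no smaller than its average, which completes the proof of Theorem 2. ∎
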